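\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ov}{\overline}
\newcommand{\col}{\colon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{Notes}{Notes}
\swapnumbers
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newenvironment{bfchunk}[1]{\begin{chunk}\textbf{#1}}{\end{chunk}}
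\numberwithin{equation}{theorem}

\begin{document}

\title[Free Lie algebras in Koszul duals]
{Free Lie algebras in the Koszul duals of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov and F\'elix conjectured that the homotopy Lie algebra of a local ring $(R,\fm,k)$ contains a free Lie algebra on two generators, unless $R$ is a complete intersection. This is proved when the $\Ext_R(k,k)$-module $\Ext_R(M,k)$ is finitely generated for every finite $R$-module $M$, in particular for all absolutely Koszul rings. It is also proved for LG-quadratic algebras, for algebras with a Koszul filtration, and for local rings whose quadratic relations include those of such an algebra that is not a complete intersection. The characteristic is arbitrary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring. The cohomology of its Koszul dual is the graded algebra $E=\Ext_R(k,k)$. This is the universal enveloping algebra of a graded Lie algebra $\pi(R)$, the \emph{homotopy Lie algebra} of $R$; see \cite[\S10]{IFR}. The space $\pi(R)$ is finite dimensional precisely when $R$ is a complete intersection. For all other rings one expects the following; see \cite{Av82,Av84}, and \cite[\S39]{FHT} for the parallel problem in rational homotopy theory.

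\smallskip\noindent
{\footnotesize \textsc{Conjecture} (Avramov, F\'elix). If $R$ is not a complete intersection, then $\pi(R)$ contains a free Lie algebra on two homogeneous generators.}
\smallskip

The conjecture is evident when $\pi^{\ges n}(R)$ is free for some $n$. Such rings, called \emph{generalized Golod} in \cite{Av94}, include those of codepth at most $3$ and the Gorenstein rings of codepth $4$; see \cite{AKM}. Other cases are treated in \cite{Av82} and \cite{BJ}.

We do not settle the conjecture, not even for all Koszul algebras. We prove it under two unrelated hypotheses, neither of which restricts the codepth. One is a finiteness condition on the duality functor $\operatorname{RHom}_R(?,k)$, studied for DG algebras in \cite{Av13}. The other involves only the quadratic relations of $R$.

\begin{main}
The Lie algebra $\pi(R)$ contains a free Lie algebra on two homogeneous generators in each of the following cases.
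\begin{enumerate}[\rm(1)]
\item The ring $R$ is not a complete intersection, and the left $E$-module $\Ext_R(M,k)$ is finitely generated for every finite $R$-module $M$.
\item There is a morphism $Q\to\gr_\fm R$ of standard graded $k$-algebras, bijective in degree one, where $Q$ is not a complete intersection and
\begin{enumerate}[\rm(a)]
\item $Q$ has a linear flag, or
\item $Q$ is LG-quadratic.
\end{enumerate}
\end{enumerate}
\end{main}

A \emph{linear flag} is a basis $x_1,\dots,x_n$ of $Q_1$ such that each module $Q/(x_1,\dots,x_i)$ has a linear free resolution over $Q$. Every Koszul filtration, in the sense of Conca, Trung and Valla \cite{CTV}, provides one. An algebra is \emph{LG-quadratic} if it is the quotient, by a regular sequence of linear forms, of an algebra defined by a Gr\"obner basis of quadrics. The finiteness condition in (1) holds for the absolutely Koszul rings of \cite{IR,CINR}, since a module $M$ of finite linearity defect has $\Ext_R(M,k)$ finitely generated. Thus the conjecture holds for these three classes of Koszul algebras. The second class includes Veronese and Segre algebras, Hibi rings, and the coordinate rings of Grassmannians; see \cite{CDR}.

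In (2) the ring $R$ need not be graded or Koszul. For instance, the conjecture holds as soon as three independent quadratic relations of $\gr_\fm R$ have a linear syzygy. When $k$ is algebraically closed it also holds whenever
\[
2\rank_k(\fm^2/\fm^3)\les 3\rank_k(\fm/\fm^2)-5
\]
See Corollaries \ref{cor:syzygy} and \ref{cor:count}.

Section \ref{S:pairs} gives a criterion for a finitely presented graded Lie algebra to contain a free subalgebra. In Section \ref{S:coherent} it is combined with duality and with the depth theorem of \cite{FHJLT} to prove (1). Part (2) is proved in Sections \ref{S:flags} and \ref{S:quadratic}. An appendix records the facts on enveloping algebras used throughout.

\section{Free pairs}
\label{S:pairs}

In this section we show that the failure of finite generation for an ideal of codimension one produces a free subalgebra.

\begin{notation}
\label{not:pairs}
Here $L$ is a graded Lie algebra and $U=U(L)$; see \ref{ch:lie}. A \emph{free pair} in $L$ is a pair of homogeneous elements that freely generate a free associative subalgebra of $U$. Such elements generate a free Lie subalgebra of $L$; see \ref{ch:free}.

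We fix an ideal $K$ and a nonzero element $s$ of \emph{even} degree with $L=K\oplus ks$.
\end{notation}

\begin{bfchunk}{Admissible subalgebras.}
\label{ch:admissible}
A subalgebra $B\subseteq K$ is \emph{admissible} if it comes with a homogeneous homomorphism of left $U$-modules
\[
\partial\col U^+\to U/UB
\quad\text{such that}\quad
\partial(s)=\ov1\quad\text{and}\quad\partial(B)=0
\]

Let $B'$ be the subalgebra generated by $B+[s,B]$. For $b\in B$ we have
\[
\partial([s,b])=s\,\partial(b)-b\,\partial(s)=-\ov b=0
\]
As $B'$ lies in the left ideal generated by $B+[s,B]$, we obtain
\begin{equation}
\label{eq:kills}
\partial(B')=0
\end{equation}
In particular, composing $\partial$ with $U/UB\to U/UB'$ makes $B'$ admissible.

If $B$ is generated by a finite set $Z$, then $B'$ is equal to the subalgebra $B''$ generated by $Z\cup[s,Z]$. Indeed, the derivation $[s,?]$ of $U$ maps $U(B)$ into $U(B'')$, and $L\cap U(B'')=B''$ holds by \ref{ch:pbw}(1).
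\end{bfchunk}

\begin{lemma}
\label{lem:pair}
If $B$ is admissible and $y\in L\smallsetminus B$ is an element of even degree with $\partial(y)=0$, then $(s,y)$ is a free pair.
\end{lemma}

\begin{proof}
Let $F$ be the free Lie algebra on elements $X$ and $Y$ with $|X|=|s|$ and $|Y|=|y|$, and set $T=U(F)=k\langle X,Y\rangle$. Let $\phi\col T\to U$ be the morphism of algebras with $\phi(X)=s$ and $\phi(Y)=y$, and let $\psi$ be its composition with $U\to U/UB$. We prove by induction on $n$ that $\psi$ is injective in degrees at most $n$. This is clear for $n=0$, so assume that $\psi$ is injective in degrees less than $n$.

Take a homogeneous $w\in F^{\les n}$ with $\phi(w)\in B$, and write $w=w'X+w''Y$ in $T$. We then have
\[
0=\partial\phi(w)=\phi(w')\partial(s)+\phi(w'')\partial(y)=\psi(w')
\]
Since $|w'|<n$, we get $w'=0$. Thus $w$ lies in $F\cap TY$, which equals $kY$ by \ref{ch:pbw}(1). As $y\notin B$, it follows that $w=0$.

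We have shown that $\phi$ maps a homogeneous basis of $F^{\les n}$ to elements of $L$ that are linearly independent modulo $B$. By \ref{ch:pbw}, the standard monomials in that basis span a space containing $T^{\les n}$, and their images in $U/UB$ are linearly independent. This completes the induction. In particular, $\phi$ is injective.
\end{proof}

\begin{theorem}
\label{thm:splitting}
If $L$ is finitely presented and $K$ is not finitely generated as a Lie algebra, then $L$ contains a free pair.
\end{theorem}

\begin{proof}
Choose a presentation $F_1\to F_0\to U^+\to0$ by free graded left $U$-modules generated in degrees at most $d$. Let $B_0$ be the subalgebra generated by $K^{\les d}$. The surjection $U/UB_0\to U/UK=k[s]$ is bijective in degrees at most $d$. Therefore the $U$-linear map
\[
U^+\to sk[s]\xrightarrow{\ s^{-1}\ }k[s]
\]
lifts to a $U$-linear map $\partial_0\col U^+\to U/UB_0$. It satisfies $\partial_0(s)=\ov 1$ and $\partial_0(K^{\les d})=0$, so $B_0$ is admissible.

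Set $B_1=B_0'$ and $B_2=B_1'$. If $B_1=B_0$, then $B_0+ks$ is a subalgebra containing $L^{\les d}$. It is then equal to $L$, whence $K=B_0$, contrary to our hypothesis. So we may choose a homogeneous element $v\in B_1\smallsetminus B_0$.

When $|v|$ is even, \eqref{eq:kills} shows that Lemma \ref{lem:pair} applies to $B_0$ and $v$.

When $|v|$ is odd, set $z=[s,v]$. This is an element of $B_2$ of odd degree, so $y=z^2$ is an element of $B_2$ of even degree. From \eqref{eq:kills} we get
\[
\partial_0(z)=s\,\partial_0(v)-v\,\partial_0(s)=-\ov v\ne0
\]
so $z\notin B_0$. As $|z|\ne|v|$, the elements $z$ and $v$ are linearly independent modulo $B_0$. Now \ref{ch:pbw} yields $\partial_0(y)=-\ov{zv}\ne0$, and hence $y\notin B_1$. By \eqref{eq:kills}, applied to $B_1$, the hypotheses of Lemma \ref{lem:pair} hold for $B_1$ and $y$.
\end{proof}

\begin{Notes}
Theorem \ref{thm:splitting} is modeled on a result of Bieri and Strebel \cite{BS} on groups, which was transferred to ordinary Lie algebras by Wasserman \cite{Wa}. Both express the object at hand as an HNN extension. The map $\partial$, a Fox derivative with respect to the stable letter, replaces that structure here and accommodates odd elements in all characteristics.
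\end{Notes}

\section{Finitely generated cohomology}
\label{S:coherent}

Here we prove part (1) of the theorem in the introduction. The idea is to remove basis elements from $\pi(R)$ one at a time. In the absence of free pairs the resulting subalgebras stay finitely generated, and this forces the depth of $E$ to be infinite.

\begin{notation}
As before, $L$ is a graded Lie algebra and $U=U(L)$. Set
\[
\depth U=\inf\{i\mid\Ext^i_U(k,U)\ne0\}
\]
We say that $U$ is \emph{coherent} if every morphism of free graded left $U$-modules of finite rank has a finitely generated kernel. We say that $L$ has \emph{type} $\mathrm{FP}_\infty$ if $k$ has a resolution by free graded $U$-modules of finite rank.
\end{notation}

\begin{lemma}
\label{lem:coherent}
If $U$ is coherent, then every finitely generated subalgebra $K\subseteq L$ has type $\mathrm{FP}_\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of a morphism of free graded $U(K)$-modules of finite rank. As $U$ is free over $U(K)$ and coherent, the $U$-module $U\otimes_{U(K)}Z$ is finitely generated. Thus $k\otimes_{U(K)}Z$ has finite rank. Since $Z$ is bounded below, it is finitely generated, so $U(K)$ is coherent. It remains to note that $U(K)^+$ is a finitely generated left ideal.
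\end{proof}

\begin{lemma}
\label{lem:depth}
Let $K$ be an ideal of type $\mathrm{FP}_\infty$ with $L=K\oplus ks$ for some homogeneous $s\ne0$. Then $\depth U\ges\depth U(K)$ holds. If $|s|$ is even, then $\depth U\ges\depth U(K)+1$.
\end{lemma}

\begin{proof}
Set $U'=U(K)$ and $H^b=\Ext^b_{U'}(k,U)$. We use the spectral sequence
\[
\Ext^a_{U/UK}(k,H^b)\implies\Ext^{a+b}_U(k,U)
\]
of \cite[XVI.6.1]{CE}. As a left $U'$-module, $U$ is the direct sum of the free modules $U's^j$, where $j\in\{0,1\}$ if $|s|$ is odd, and $j\ges0$ if $|s|$ is even. Since $K$ has type $\mathrm{FP}_\infty$, we get
\begin{equation}
\label{eq:sum}
H^b=\bigoplus_j\Ext^b_{U'}(k,U')s^j
\end{equation}
So $H^b=0$ holds for $b<\depth U'$, which gives the first inequality.

Assume that $|s|$ is even, so that $U/UK=k[s]$. The action of $s$ on $H^b$ is induced by the action on bar cochains $f\col(U'^+)^{\otimes b}\to U$ given by
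\[
(s*f)(u)=sf(u)-f([s,u])
\]
where $[s,?]$ operates on tensors as a derivation. For a cocycle $g$ with values in $U'$ this reads
\[
s*(gs^j)=gs^{j+1}+g's^j
\quad\text{where}\quad
g'(u)=[s,g(u)]-g([s,u])
\]
and $g'$ is again a cocycle with values in $U'$. By looking at the largest $j$ that occurs in \eqref{eq:sum} we see that $s$ acts injectively on $H^b$. Thus the column $a=0$ of the spectral sequence vanishes, and the second inequality follows.
\end{proof}

\begin{theorem}
\label{thm:coherent}
Assume that $L$ is finitely generated, its even part is infinite dimensional, and $U$ is coherent and has finite depth. Then $L$ contains a free pair.
\end{theorem}

\begin{proof}
Form a chain $L=L_0\supset L_1\supset\cdots$ as follows: $L_{i+1}$ is obtained from $L_i$ by replacing its nonzero component of lowest degree with a hyperplane in it. Then $L_{i+1}$ is an ideal of $L_i$, and $L_i=L_{i+1}\oplus ks_i$ for some homogeneous element $s_i$. The elements $s_i$ form a basis of $L$, so infinitely many of them have even degree.

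Suppose that $L$ has no free pair. We show by induction that each $L_i$ has type $\mathrm{FP}_\infty$. For $i=0$ this is given by Lemma \ref{lem:coherent}. Assume that it holds for some $i$; in particular, $L_i$ is finitely presented. If $|s_i|$ is odd, then $U(L_i)$ is free of rank two over $U(L_{i+1})$, so a resolution of $k$ by free $U(L_i)$-modules of finite rank is also one over $U(L_{i+1})$. If $|s_i|$ is even, then $L_{i+1}$ is finitely generated by Theorem \ref{thm:splitting}, and Lemma \ref{lem:coherent} applies.

Now Lemma \ref{lem:depth} shows that for every $n$ the depth of $U$ is at least the number of indices $i<n$ with $|s_i|$ even. This contradicts the finiteness of $\depth U$.
\end{proof}

To apply the theorem to local rings we use the fact that duality turns $k$ into a free module.

\begin{lemma}
\label{lem:duality}
If $\Ext_R(M,k)$ is finitely generated over $E$ for every finite $R$-module $M$, then $\pi(R)$ is finitely generated and $E$ is coherent.
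\end{lemma}

\begin{proof}
The left ideal $E^+$ is a shift of $\Ext_R(\fm,k)$, so it is finitely generated. Hence so is $\pi(R)$; see \ref{ch:finite}.

Let $X$ be a bounded complex of finite $R$-modules and $F$ its minimal free resolution. For $n\gg0$ the complex $F_{\ges n}$ is a shift of the minimal resolution of a finite module $M$, so the $E$-module $\Ext^{\ges n}_R(X,k)$ is a shift of $\Ext_R(M,k)$. As $\Ext_R^{<n}(X,k)$ has finite rank, $\Ext_R(X,k)$ is finitely generated.

Every free graded $E$-module of finite rank has the form $\Ext_R(Y,k)$, where $Y$ is a finite direct sum of shifts of $k$. For two such complexes the natural map
\[
\Hom_{\mathsf D(R)}(Y,Y')\to\Hom_E(\Ext_R(Y',k),\Ext_R(Y,k))^0
\]
is bijective, as one sees by taking for $Y'$ a shift of $k$. So each morphism $\alpha$ of free graded $E$-modules of finite rank is induced by some morphism $Y\to Y'$. If $X$ is the cone of the latter, then $\operatorname{Ker}(\alpha)$ is a quotient of $\Ext_R(X,k)$, and thus is finitely generated.
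\end{proof}

\begin{proof}[Proof of part \emph{(1)} of the theorem]
Since $R$ is not a complete intersection, a theorem of Halperin \cite{Ha} gives $\pi^n(R)\ne0$ for all $n\ges1$. F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite[Theorem B]{FHJLT} prove that every local ring satisfies $\depth E\les\rank_k(\fm/\fm^2)$. In view of Lemma \ref{lem:duality}, all the hypotheses of Theorem \ref{thm:coherent} hold for $L=\pi(R)$.
\end{proof}

\begin{Notes}
The link between coherence of $E$ and finite generation of Ext modules goes back to Roos \cite{Ro}. Computations like the one in Lemma \ref{lem:depth} are standard in the theory of depth developed in \cite{FHJLT}. B\o gvad and Halperin \cite{BH} proved that $E$ is noetherian only when $R$ is a complete intersection; Theorem \ref{thm:coherent} describes what happens when the noetherian property is weakened to coherence.
\end{Notes}

\section{Linear flags}
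\label{S:flags}

A linear flag defines a chain of subalgebras of the homotopy Lie algebra. We show that the smallest infinite dimensional member of the chain is free in high degrees.

\begin{notation}
In this section and the next $Q$ is a standard graded commutative $k$-algebra. Set $V=Q_1$, let $W\subseteq V\otimes V$ be the kernel of the product $V\otimes V\to Q_2$, and form the \emph{quadratic dual}
\[
Q^!=\mathsf T(V^*)/(W^\perp)
\]
We write $\pi(Q)$ for the homotopy Lie algebra of the localization of $Q$ at $Q_+$. An ideal $I\subseteq Q_+$ is said to be \emph{linear} if $\Tor^Q_i(Q/I,k)$ is concentrated in internal degree $i$ for each $i$. Such an ideal is generated by linear forms. The algebra $Q$ is Koszul if $Q_+$ is linear.
\end{notation}

\begin{bfchunk}{Linear ideals.}
\label{ch:linear}
Assume that $Q$ is Koszul, and set $L=\pi(Q)$ and $U=U(L)$. One then has $U=\Ext_Q(k,k)=Q^!$, so $L$ is generated by $L^1=V^*$.

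For a linear ideal $I$ let $L_I$ denote the subalgebra of $L$ generated by $I_1^\perp\subseteq V^*$. The Ext module of a module with a linear resolution is its quadratic dual; see \cite[Ch.~1, \S3 and Ch.~2, \S1]{PP}. For $Q/I$ this gives an isomorphism of left $U$-modules
\begin{equation}
\label{eq:induced}
\Ext_Q(Q/I,k)\cong U/UI_1^\perp=U/UL_I
\end{equation}
\end{bfchunk}

\begin{proposition}
\label{prop:jump}
Let $Q$ be Koszul, and let $J\subset I$ be linear ideals with $I=J+(x)$ for some linear form $x\notin J$.

If $L_I$ is finite dimensional, then $L_J^{\ges m}$ is a free Lie algebra for all $m\gg0$.
\end{proposition}

\begin{proof}
Setting $P=(J:x)$ we get an exact sequence of graded $Q$-modules
\begin{equation}
\label{eq:ses}
0\to(Q/P)(-1)\to Q/J\to Q/I\to0
\end{equation}
Its long exact sequence shows that $\Tor_i^Q((Q/P)(-1),k)$ vanishes outside the internal degrees $i$ and $i+1$. It vanishes in degree $i$ as well, because $(Q/P)(-1)$ is generated in degree one. Thus $P$ is linear.

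It follows that the map $\Ext_Q(Q/J,k)\to\Ext_Q((Q/P)(-1),k)$ is zero, for reasons of internal degree. So \eqref{eq:ses} and \eqref{eq:induced} yield an exact sequence of left $U$-modules
\begin{equation}
\label{eq:tree}
0\to U/UL_P\xrightarrow{\ \delta\ }U/UL_I\to U/UL_J\to0
\end{equation}
where the connecting map $\delta$ has degree one.

Next we show that $L_P$ is finite dimensional. Choose $n$ with $L_I^{\ges n}=0$. By \ref{ch:pbw}(2), the module $U/UL_I$ is free over $U(L^{\ges n})$. By \ref{ch:pbw}(3), every nonzero element of $L^{\ges n}$ of even degree acts injectively on it. Since $L_P$ annihilates the nonzero element $\delta(\ov1)$, we get $L_P^i=0$ for all even $i\ges n$. As $L_P$ is generated in degree one, $L_P^{i+1}=[L_P^1,L_P^i]$ holds for all even $i\ges2$, so the high odd components vanish too.

Take any $m$ with $L_I^{\ges m}=0=L_P^{\ges m}$ and set $N=L_J^{\ges m}$. The first two modules in \eqref{eq:tree} are free over $U(N)$, by \ref{ch:pbw}(2), so the third one has projective dimension at most one. Since $N\subseteq L_J$ annihilates $\ov1$, there is a decomposition
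\[
U/UL_J=k\ov1\oplus(U/UL_J)^{\ges1}
\]
of $U(N)$-modules. Hence $k$ has projective dimension at most one over $U(N)$, and $N$ is free by \ref{ch:free}.
\end{proof}

\begin{theorem}
\label{thm:flag}
Let $x_1,\dots,x_n$ be a linear flag of $Q$. If $Q$ is not a complete intersection, then for some ideal $J=(x_1,\dots,x_i)$ and some $m\ges2$ the subalgebra $L_J^{\ges m}$ of $\pi(Q)$ is free on at least two generators.
\end{theorem}

\begin{proof}
Set $I_i=(x_1,\dots,x_i)$. As $I_n=Q_+$ is linear, $Q$ is Koszul. We have $L_{I_n}=0$, while $L_{I_0}=\pi(Q)$ is infinite dimensional. Choose the largest $i$ for which $L_{I_i}$ is infinite dimensional, and apply Proposition \ref{prop:jump} to $J=I_i$ and $I=I_{i+1}$. The resulting free Lie algebra is infinite dimensional, so it has more than one generator.
\end{proof}

\begin{Notes}
Linear flags are the Koszul flags of \cite[Ch.~2]{PP}. In a Koszul filtration the colon ideals are required to belong to the filtration. No such condition is used above. For quotients by linear ideals, formula \eqref{eq:induced} is an instance of Levin's results \cite{Le} on large homomorphisms.
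\end{Notes}

\section{Quadratic relations}
\label{S:quadratic}

In this section we carry free pairs through Gr\"obner degenerations, linear sections, and the addition of relations. This completes the proof of the theorem.

\begin{bfchunk}{Free polynomials.}
\label{ch:polynomials}
A \emph{Lie polynomial} is a homogeneous element of the free Lie algebra on $V^*$, viewed inside $\mathsf T(V^*)$. We say that $Q$ has \emph{property} (F) if there are two Lie polynomials, of degrees at least $2$, whose images in $Q^!$ freely generate a free associative algebra.

By Theorem \ref{thm:flag}, property (F) holds if $Q$ has a linear flag and is not a complete intersection.

We repeatedly use the following remark: Two elements freely generate a free algebra if their images under some morphism of algebras do.
\end{bfchunk}

\begin{lemma}
\label{lem:groebner}
If $Q$ is defined by a Gr\"obner basis of quadrics and is not a complete intersection, then it has property \emph{(F)}.
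\end{lemma}

\begin{proof}
Write $Q=k[x_1,\dots,x_n]/I$, and let $Q'$ be defined by the initial ideal $I'$, which is generated by quadratic monomials. The ideals $I$ and $I'$ have the same height and the same number of generators, so $Q'$ is not a complete intersection. The variables form a linear flag of $Q'$; see \cite{HHR}. The subalgebra $L_J^{\ges m}$ of $\pi(Q')$ given by Theorem \ref{thm:flag} is $\mathbb N^n$-graded. By \ref{ch:free}, property (F) for $Q'$ is therefore realized by multihomogeneous Lie polynomials $f$ and $g$.

Choose integer weights $w_i$ for the variables so that $I'_2=\ini(I_2)$, where $\ini(?)$ denotes the span of the components of highest weight of the elements of a subspace. Give the dual variables the weights $-w_i$. The tensors $x_i\otimes x_j-x_j\otimes x_i$ are homogeneous, so the space of relations of $Q'$ is $W'=\ini(W)$.

Take nonzero $a\in W$ and $b\in W^\perp$. If their highest weights add up to zero, then the pairing of their highest components equals $\langle a,b\rangle=0$. Otherwise that pairing vanishes for reasons of weight. Comparing ranks we get $\ini(W^\perp)=W'^\perp$.

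Give $Q^!$ the increasing filtration by weight. The preceding equality yields a surjective morphism of algebras $Q'^!\to\gr Q^!$. The algebras $Q$ and $Q'$ are Koszul, see \cite[Ch.~4]{PP}, and have equal Hilbert series. Hence so do their duals, and the morphism is bijective.

Each word in $f$ and $g$ is homogeneous for the weight, and these words are linearly independent in $Q'^!=\gr Q^!$. Therefore they are linearly independent in $Q^!$.
\end{proof}

\begin{lemma}
\label{lem:section}
Let $Q'$ be a Koszul algebra and $I$ an ideal generated by a regular sequence of linear forms. If $Q'$ has property \emph{(F)}, then so does $Q=Q'/I$.
\end{lemma}

\begin{proof}
Set $L=\pi(Q')$, $U=U(L)$ and $c=\rank_kI_1$. The Koszul complex shows that $I$ is linear, and by \eqref{eq:induced} that $U/UL_I$ has rank $2^c$. The space $L^1/L_I^1$ has rank $c$, so its standard monomials already give $2^c$ basis elements of $U/UL_I$. Now \ref{ch:pbw} implies $L^{\ges2}\subseteq L_I$.

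Thus a free pair in $L^{\ges2}$ can be represented by Lie polynomials in $I_1^\perp=Q_1^*$. The inclusion of this space in $(Q'_1)^*$ induces a morphism of algebras $Q^!\to Q'^!$, so the same polynomials give property (F) for $Q$.
\end{proof}

\begin{proof}[Proof of part \emph{(2)} of the theorem]
The algebra $Q$ has property (F). In case (a) this was noted in \ref{ch:polynomials}. In case (b) it follows from Lemmas \ref{lem:groebner} and \ref{lem:section}, since a quotient of a complete intersection by a regular sequence is a complete intersection.

Set $G=\gr_\fm R$ and identify $G_1$ with $V$. Every quadratic relation of $Q$ holds in $G$, so the identity map of $V^*$ induces a morphism of algebras $G^!\to Q^!$. Hence $G$ has property (F).

By a theorem of L\"ofwall \cite{Lo}, the identification $V^*=E^1$ extends to an isomorphism of $G^!$ with the subalgebra of $E$ generated by $E^1$. As $E^1=\pi^1(R)$, the images of Lie polynomials lie in $\pi(R)$. So $\pi(R)$ contains a free pair.
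\end{proof}

For the corollaries we write $\gr_\fm R=S/I$, where $S$ is the symmetric algebra of $V=\fm/\fm^2$.

\begin{corollary}
\label{cor:syzygy}
If at most three linearly independent quadrics in $I$ have a nonzero linear syzygy, then $\pi(R)$ contains a free Lie algebra on two homogeneous generators.
\end{corollary}

\begin{proof}
View the syzygy as a tensor in $V\otimes I_2$ and write it with the least possible number of terms. We get $\sum_{i=1}^r\ell_iq_i=0$, where $r\in\{2,3\}$ and both $\{\ell_i\}\subseteq V$ and $\{q_i\}\subseteq I_2$ are linearly independent.

Suppose first that two independent quadrics in $I$ have a common factor; this is the case when $r=2$. In suitable coordinates they generate $(xy,xz)$ or $(x^2,xy)$. The quotient $Q$ of $S$ by that ideal satisfies the hypotheses of (2)(b).

Otherwise $r=3$ holds and $(q_1,q_2,q_3)$ has height at least two. The syzygies of $\ell_1,\ell_2,\ell_3$ are generated by the Koszul relations, so up to sign the $q_i$ are the $2\times2$ minors of a $2\times3$ matrix $(a_{ij})$ of linear forms. Hence the height is two, and $Q=S/(q_1,q_2,q_3)$ is not a complete intersection.

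Let $X=(x_{ij})$ be a $2\times3$ matrix of new variables. The algebra $Q'=S[X]/I_2(X)$ is Cohen-Macaulay, of dimension $\dim S+4$, and is defined by a Gr\"obner basis of quadrics. Factoring out the six forms $x_{ij}-a_{ij}$ gives $Q$, which has dimension $\dim S-2$. These forms are thus a regular sequence, and (2)(b) applies again.
\end{proof}

\begin{corollary}
\label{cor:count}
Set $n=\rank_k(\fm/\fm^2)$ and $h=\rank_k(\fm^2/\fm^3)$. If $k$ is algebraically closed and $2h\les3n-5$, then $\pi(R)$ contains a free Lie algebra on two homogeneous generators.
\end{corollary}

\begin{proof}
The inequality implies $n\ges2$. Let $Z$ be the set of those $x\in V$ for which multiplication $x\col V\to\fm^2/\fm^3$ has rank at most $n-2$.

If $h\les n-2$, then $Z=V$. Otherwise $Z$ is defined by the minors of size $n-1$ of an $h\times n$ matrix of linear forms. It contains $0$, so its codimension is at most $2(h-n+2)\les n-1$.

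In either case $Z$ contains some $x\ne0$. Then $I$ contains $xy$ and $xz$ for some linearly independent $y,z\in V$, and Corollary \ref{cor:syzygy} applies.
\end{proof}

\begin{Notes}
The compatibility of quadratic duality with Gr\"obner degenerations, used in Lemma \ref{lem:groebner}, is classical; see \cite[Ch.~4]{PP}.

The methods of this paper do not decide the conjecture for an arbitrary Koszul algebra. Such an algebra has a finitely presented homotopy Lie algebra, so Theorem \ref{thm:splitting} reduces the question to the case where every ideal of codimension one is finitely generated. That case remains open. The same reduction is available for the Cohen Koszul rings of Briggs, Cameron, Letz and Pollitz \cite{BCLP}, where $\pi^{\ges2}(R)$ is finitely presented.
\end{Notes}

\appendix

\section{Enveloping algebras}

This appendix fixes terminology and lists the consequences of the Poincar\'e-Birkhoff-Witt theorem used in the text. A reference is \cite[\S10.1]{IFR}.

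\begin{bfchunk}{Graded Lie algebras.}
\label{ch:lie}
A graded Lie algebra $L=\bigoplus_{i\ges1}L^i$ has components of finite rank over $k$. It carries a bracket, and a reduced square on elements of odd degree, subject to the axioms in \cite[10.1.2]{IFR}. In the enveloping algebra $U=U(L)$ these operations become the graded commutator and the square. Subalgebras and ideals are graded and are closed under both operations. We set $U^+=U^{\ges1}$, and write $UK$ for the left ideal generated by a subspace $K$.
\end{bfchunk}

\begin{bfchunk}{Standard monomials.}
\label{ch:pbw}
A \emph{standard monomial} in an ordered set of homogeneous elements is a product taken in non-decreasing order, in which no element of odd degree is repeated. The standard monomials in any ordered homogeneous basis of $L$ form a basis of $U$.

Let $K$ be a subalgebra. Placing a basis of $K$ last shows that the standard monomials in an ordered homogeneous basis of any graded complement of $K$ give a basis of $U/UK$. Suitable choices of the order yield the following assertions.
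\begin{enumerate}[\rm(1)]
\item The map $U(K)\to U$ is injective, $U$ is free over $U(K)$ on either side, and $L\cap UK=K$.
\item If $N$ is a subalgebra with $N\cap K=0$, then $U/UK$ is a free left $U(N)$-module.
\item A nonzero element $y\in L$ of even degree acts injectively on every free $U$-module, because $U$ is free over $U(ky)=k[y]$.
\end{enumerate}
\end{bfchunk}

\begin{bfchunk}{Finiteness conditions.}
\label{ch:finite}
A set of homogeneous elements of $L$ generates the Lie algebra $L$ if and only if it generates the algebra $U$, if and only if it generates the left ideal $U^+$. We say that $L$ is \emph{finitely presented} if the left $U$-module $U^+$ is finitely presented. This is equivalent to the finite presentation of the algebra $U$.
\end{bfchunk}

\begin{bfchunk}{Free Lie algebras.}
\label{ch:free}
The free Lie algebra on a graded vector space embeds in its enveloping algebra, which is the tensor algebra. So elements of $L$ that freely generate a free associative subalgebra of $U$ generate a free Lie subalgebra of $L$.

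Assume that $k$ has projective dimension at most one over $U$. Then $U^+$ is a free left module, and any minimal homogeneous generating set of $L$ is a basis of it. By induction on the degree, $U$ is the tensor algebra on that set, so $L$ is the free Lie algebra on it. When $L$ has an additional grading the generators can be chosen to be homogeneous for that grading as well.
\end{bfchunk}

\end{document}
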